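# Nearly time-optimal control of geometric phases and pseudo-spin dynamics in coupled Bose-Einstein condensates with collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two coupled Bose-Einstein condensates of $N$ atoms in the two-mode approach, keeping the collisional nonlinearity $\Lambda$ exactly. We show that independent geometric phases can be imprinted on all $N+1$ Dicke states, with error $\epsilon$, in a time $O(1/\epsilon|\Lambda|)$ that does not depend on $N$. Any state can be steered to any other in a time $O(\log(2/\epsilon)/|\Lambda|)$. Steering $r$ orthonormal states simultaneously takes at most $r$ times longer, so an arbitrary unitary takes a time linear in $N$. We also prove that, for typical targets, no control of any strength or bandwidth improves these times by more than a factor of order $\log^3N$ at fixed error. The results apply to the internal Josephson effect and, as regards the evolution operator, to the external one.

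## I. Introduction

Two coherently coupled Bose-Einstein condensates (BECs) are among the simplest macroscopic quantum systems that can be controlled. In the two-mode approximation, their $N$ atoms form a pseudo-spin of length $N/2$ [1,2]. A Raman field rotates this spin, while collisions twist it and entangle the atoms [3].

Geometric phases in this system have been obtained for slowly varying drives [4] and in mean-field theory [5]. Duzzioni, Sanz, Mizrahi and Moussa [6] treated the two-mode Hamiltonian (TMH) with all its parameters time dependent (TD). After a rotating-wave approximation (RWA) for the collisions, they found that a Bloch state remains a Bloch state. Its geometric phase is $N$ times that of a single spin, and they related it to constants of motion. Collisions then enter only through a global phase. The role of collisions, and the behavior of other initial states, were left open.

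It is known that twisting and rotations together generate every unitary operator on the pseudo-spin [7], so the question is how long this takes. Gutman *et al.* [8] give a construction with $O(N^4)$ operations. Lutz, Trivedi and Cirac [9] use bounded pulses that address one pair of neighboring levels at a time, with durations polynomial in $N$. Numerical optimization suggests that $O(N)$ layers of gates prepare any state [10], and it has located speed limits for small spins [11].

Special targets can be reached much faster. Greenberger-Horne-Zeilinger encoding with all-to-all couplings takes the optimal time $O(\log N/N)$ [12]. General lower bounds on control times follow from algebraic arguments [13], from counting circuits [14], or from a limit on the bandwidth [15]. To our knowledge, none of these determines how the time needed for an arbitrary target scales with $N$.

In the present paper we determine this scaling up to logarithms, with no RWA. We first show that collisions make the geometric phases of the Dicke states independently controllable, in a time independent of $N$. We then show that the minimal time $T$ for steering $r$ orthonormal states to typical targets, with error $\epsilon$, obeys

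$$
\kappa\,\frac{r}{\log^3N}\;\le\;|\Lambda|T\;\le\;C\,r\log\frac2\epsilon ,\qquad 1\le r\le N+1 . \tag{1}
$$

The upper bound holds for all targets and all $N$, and the lower bound holds for large $N$. Throughout, $C$ and $\kappa$ denote large and small positive constants. They may change from line to line, but they depend on no parameter of the problem.

The paper is organized as follows. Section II fixes the model. In Sec. III we state an estimate, uniform in $N$, for a drive that addresses all transitions at once. It is applied to geometric phases in Sec. IV and to arbitrary states in Sec. V. The lower bound is derived in Sec. VI, and the double well is discussed in Sec. VII. Section VIII contains our concluding remarks. The estimate of Sec. III is proved in the Appendix.

## II. The time-dependent TMH

We start from the Hamiltonian of Ref. [6] ($\hbar=1$),

$$
H=\sum_{\ell=a,b}\left[\omega_\ell\,\ell^\dagger\ell+\gamma_\ell\,\ell^\dagger\ell^\dagger\ell\ell\right]+\gamma_{ab}\,a^\dagger a\,b^\dagger b-g\left(e^{-i\delta}a^\dagger b+e^{i\delta}ab^\dagger\right).
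$$

At fixed $N\ge1$ the Hilbert space has dimension $d=N+1$. It is spanned by the Dicke states $|n\rangle$, which have $n$ atoms in mode $a$. With $\hat n=a^\dagger a$, $J_z=\hat n-N/2$ and $J_+=J_-^\dagger=a^\dagger b$, we have

$$
J_+|k\rangle=h_k|k+1\rangle,\qquad h_k=\sqrt{(k+1)(N-k)} .
$$

Up to a multiple of the identity,

$$
H(t)=\Lambda\,\hat n(\hat n-1)+\omega(t)\,\hat n+\beta(t)J_++\bar\beta(t)J_- , \tag{2}
$$

where

$$
\Lambda=\gamma_a+\gamma_b-\gamma_{ab},\qquad \beta=-ge^{-i\delta},\qquad \omega=\omega_a-\omega_b+(N-1)(\gamma_{ab}-2\gamma_b).
$$

A *control* is a pair of piecewise continuous functions $\omega,\beta$ on $[0,T]$, and $U$ denotes its evolution operator. Except in Sec. VI, $\Lambda$ is a nonzero constant. Complex conjugation reverses its sign, so in the proofs we take $\Lambda=1$.

Following Mukunda and Simon [16], the geometric phase of a trajectory is

$$
\phi_G=\arg\langle\psi(0)|\psi(T)\rangle-\phi_D,\qquad \phi_D=-\int_0^T\langle\psi(t)|H(t)|\psi(t)\rangle\,dt . \tag{3}
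$$

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert-Schmidt and trace norms. We also use the spherical tensors $T_{\ell q}$, with $0\le\ell\le N$ and $|q|\le\ell$. They form an orthonormal basis of the operator space, and each rank $\ell$ carries an irreducible representation of the rotations. The matrix of $T_{\ell q}$ has entries only at the positions $(n+q,n)$.

## III. Dynamics of BECs under a frequency comb

Collisions give the transition $k\to k+1$ its own frequency $2k$. For complex amplitudes $c=(c_0,\dots,c_{N-1})$, we therefore set $\omega=0$ and apply

$$
\beta(t)=\frac{\sin^2(t/2)}{\pi}\sum_{k=0}^{N-1}\frac{c_k}{h_k}\,e^{-2ikt},\qquad 0\le t\le2\pi . \tag{4}
$$

Let $U(c)$ be the resulting evolution operator, and let $|c|_\infty=\max_k|c_k|$. Since $\sum_k h_k^{-1}\le\pi$, the drive is weak: $|\beta(t)|\le|c|_\infty$.

The free evolution over this interval is the identity. Moreover, $\int_0^{2\pi}\sin^2(t/2)e^{2ilt}dt=\pi\delta_{l0}$ for integer $l$. The first-order term of $U(c)$ is thus $-iA(c)$, where

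$$
A(c)=\sum_k\left(c_k|k+1\rangle\langle k|+\bar c_k|k\rangle\langle k+1|\right),\qquad\|A(c)\|\le2|c|_\infty .
$$

Drives with many tones are familiar for nuclear spins [17] and for number-selective phase gates in cavities [18]. Programming a first-order effect through Fourier coefficients is the moment method of control theory [19].

The difficulty lies in the higher orders. Every tone acts on every transition, and for amplitudes of order one with random phases the integrated norm of the drive is at least of order $\sqrt N$. Error bounds based on that norm [20] therefore grow with $N$. The actual error does not.

**Lemma 1.** *If $|c|_\infty\le\kappa$, then $E=U(c)-1+iA(c)$ satisfies*

$$
\|E\|\le C|c|_\infty^2 . \tag{5}
$$

*If only the central amplitude $c_k$, $k=\lfloor N/2\rfloor$, is nonzero, then also $\|E\|_1\le C|c_k|^2$.*

The proof, given in the Appendix, removes the drive by a TD rotation as in Refs. [4,6]. It uses a different rotation for each initial level, and it bounds the terms that the RWA would discard.

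## IV. Geometric phases of the Dicke states

For $\Lambda=0$ the evolution is a rotation. If all Dicke states evolve cyclically, their geometric phases are $-(n-N/2)\Omega$, and they are fixed by a single solid angle $\Omega$.

For any $\Lambda$, the identity $\det U=\exp(-i\int\mathrm{tr}H\,dt)$ forces the geometric phases of a cyclic basis to sum to a multiple of $2\pi$. With collisions, this is the only restriction.

**Theorem 1.** *Let $0<\epsilon\le1/2$, and let $\theta_0,\dots,\theta_N$ sum to a multiple of $2\pi$. There is a control with $|\Lambda|T\le C/\epsilon$ and $|\beta(t)|\le|\Lambda|$ such that*

$$
\Big\|U-\sum_ne^{i\theta_n}|n\rangle\langle n|\Big\|\le\epsilon , \tag{6}
$$

*and such that the dynamical phase of every $|n\rangle$ is within $\epsilon$ of a multiple of $2\pi$. Consequently $|n\rangle$ acquires the geometric phase $\theta_n$, modulo $2\pi$, with error at most $3\epsilon$.*

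*Proof.* We first produce the total phases. Put $\sigma_k=\sum_{m\le k}\theta_m$. The links $(k,k+1)$ with $k$ even are disjoint. Apply $e^{-iA(c)}$ with $c_k=\pi/2$ on these links and zero elsewhere, and then apply it again with $c_k=-(\pi/2)e^{-i\sigma_k}$. These two pulses give

$$
|k\rangle\to e^{i\sigma_k}|k\rangle,\qquad|k+1\rangle\to e^{-i\sigma_k}|k+1\rangle .
$$

Do the same on the odd links. Level $n$ then receives the phase $\sigma_n-\sigma_{n-1}=\theta_n$, where $\sigma_{-1}=0$ and $\sigma_N\equiv0$.

Replace each of the four ideal pulses by $U(c/m)^m$. By Eq. (5), the total error is at most $C/m$. Choosing $m$ of order $1/\epsilon$ makes it less than $\epsilon/2$, in a time $8\pi m$.

We next remove the dynamical phases by adding loops, an idea borrowed from geometric quantum gates [21]. Let $D_n$ be the dynamical phase of $|n\rangle$ in the sequence just constructed. Then $\sum_nD_n=-8\pi m\,\mathrm{tr}[\hat n(\hat n-1)]$ is a multiple of $2\pi$. We can therefore choose $y_k\in[0,2\pi)$ with

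$$
y_n-y_{n-1}\equiv D_n\pmod{2\pi},\qquad y_{-1}=y_N=0 .
$$

Before the sequence, apply one comb with $c_k=\sqrt{y_k/2\pi\nu}$, where $\nu$ is a large integer. Then wait for a time $\pi$ with $\beta=0$ and $\omega=2\nu$. The evolution operator of the waiting interval is exactly the identity. During it $\hat n$ is a constant of motion, with mean value

$$
\mathcal C_n=\langle n|U(c)^\dagger\hat nU(c)|n\rangle=n+\frac{y_n-y_{n-1}}{2\pi\nu}+O(\nu^{-3/2})
$$

at fixed $N$. The term $\omega\hat n$ thus contributes the dynamical phase $-2\pi\nu\,\mathcal C_n$, which tends to $-D_n$ modulo $2\pi$ as $\nu\to\infty$.

The other terms of $H$ in the two added intervals contribute $-3\pi n(n-1)\equiv0$ in this limit. Also $U(c)\to1$, so the dynamical phases of the main sequence tend to $D_n$. A sufficiently large $\nu$ gives both claims, at an additional cost $3\pi$ in time. ∎

The estimate (6) by itself needs only the weak drive (4). The large detuning serves only to cancel $\phi_D$, and we do not bound it uniformly in $N$.

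## V. Pseudo-spin dynamics for arbitrary initial states

We collect $r$ orthonormal initial states as the columns of a $d\times r$ matrix $\Psi$, and $r$ orthonormal targets as the columns of $\Phi$. The error of a control is the root-mean-square distance per state, up to a common phase:

$$
\mathcal E=\min_\alpha\frac{\|U\Psi-e^{i\alpha}\Phi\|_2}{\sqrt r}=\Big(2-\frac2r\big|\mathrm{tr}\,\Phi^\dagger U\Psi\big|\Big)^{1/2}. \tag{7}
$$

**Theorem 2.** *For all $N$, $r$, $\Psi$, $\Phi$ and $0<\epsilon\le1$, there is a control with $\mathcal E\le\epsilon$ and $|\Lambda|T\le Cr\log(2/\epsilon)$.*

No bound on the control amplitudes is imposed here. Replacing $\epsilon$ by $\epsilon/\sqrt r$ bounds the error in operator norm. In particular, any unitary can be implemented, up to a phase, in a time $Cd\log(2d/\epsilon)/|\Lambda|$.

The proof is a descent along randomly chosen directions, as in Ref. [22], and it builds general maps from state preparations, as in Ref. [23]. What must be shown is that the duration of a step, and the progress it makes, do not depend on $N$.

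### A. Rotations and inverses

Let $\tau(W)$ be the infimum of the times $T$ such that $W$, up to a phase, is a limit of evolution operators of duration at most $T$. Then

$$
\tau(WW')\le\tau(W)+\tau(W'),\qquad\tau(R)=0,\qquad\tau(W^\dagger)\le2\tau(W), \tag{8}
$$

where $R$ is any rotation. These are standard consequences of fast control [24]. The first relation follows by concatenation, and the second by using short, strong pulses.

For the third, the Trotter formula writes an evolution of duration $T$ as a limit of products of rotations and twists $e^{-itJ_z^2}$, of total length $T$. Since $-J_z^2=J_x^2+J_y^2$ up to a constant, an inverse twist of length $t$ is a limit of products of twists about $x$ and $y$, of total length $2t$.

### B. Spreading a perturbation over the ladder

**Lemma 2.** *Let $X$ be Hermitian and traceless, of rank at most four. There are a unitary $W$ with $\tau(W)\le C$ and amplitudes with $|c|_\infty\le1$ such that*

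$$
\mathrm{tr}\left[XW^\dagger A(c)W\right]\ge\kappa\|X\|_2 .
$$

*Proof.* We alternate random phases in two bases, a known way of producing random unitaries [25]. Let $S=e^{-i\pi J_y/2}$ and $\Pi_{nk}=|S_{nk}|^2$.

The matrix $\Pi$ acts on a diagonal operator by rotating it and keeping the diagonal part. Its eigenvectors are therefore the diagonals $t_\ell$ of the tensors $T_{\ell0}$, and its eigenvalues are the Legendre values $P_\ell(0)$. For $\ell\ge1$ these obey $|P_\ell(0)|\le\ell^{-1/2}$. By Schur's lemma, $\sum_qT_{\ell q}^\dagger T_{\ell q}=(2\ell+1)/d$, so $|t_\ell(n)|^2\le(2\ell+1)/d$. Hence

$$
(\Pi^5)_{nk}\le\frac1d\Big[1+\sum_{\ell\ge1}(2\ell+1)\ell^{-5/2}\Big]\le\frac Cd . \tag{9}
$$

Take

$$
W=R\,D_6SD_5S\cdots SD_1 ,
$$

where $R$ is a uniformly random rotation and the $D_i$ are diagonal, with independent uniform phases.

For such phases, $\mathbb E|\sum_ka_ke^{i\vartheta_k}|^8\le24(\sum_k|a_k|^2)^4$. Combining this with Minkowski's inequality gives, for any random vector $v$ independent of $D_i$,

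$$
\|(SD_iv)_n\|_{L^8}^2\le C\sum_k\Pi_{nk}\|v_k\|_{L^8}^2 .
$$

We iterate this five times and use Eq. (9). The same inequality for $RD_6$, at fixed $R$, then gives $\|(Wv)_n\|_{L^8}^2\le C/d$ for every fixed unit vector $v$.

Put $Z_k=(WXW^\dagger)_{k+1,k}$. Expanding $X$ in its eigenvectors, at most four of which contribute, we obtain

$$
\mathbb E\sum_k|Z_k|^4\le C\|X\|_2^4/d^3 .
$$

The first subdiagonal is spanned by the $T_{\ell1}$, one for each rank $\ell\ge1$. On averaging over $R$, it retains the fraction $1/(2\ell+1)$ of the squared norm of the component of rank $\ell$. Since $X$ is traceless,

$$
\mathbb E\sum_k|Z_k|^2\ge\|X\|_2^2/2d .
$$

Hölder's inequality now yields

$$
\mathbb E\sum_k|Z_k|\ge\Big(\mathbb E\sum_k|Z_k|^2\Big)^{3/2}\Big(\mathbb E\sum_k|Z_k|^4\Big)^{-1/2}\ge\kappa\|X\|_2 .
$$

Fix a realization that attains this bound, and let $c_k$ be the phase factor of $Z_k$. The trace in the lemma then equals $2\sum_k|Z_k|$.

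Finally, use Theorem 1 to replace each $D_i$, up to a phase, by an evolution operator within a distance $\epsilon_0$. This changes the trace by at most $24\epsilon_0\|X\|_1\le48\epsilon_0\|X\|_2$. A small absolute constant $\epsilon_0$ suffices, so $\tau(W)\le C$. ∎

### C. Two states at fixed accuracy

**Lemma 3.** *For $r=2$ and any $\Psi,\Phi$, there are $W$ and $\alpha$ with $\tau(W)\le C$ and $\|W\Psi-e^{i\alpha}\Phi\|_2\le1/10$.*

*Proof.* Choose the phase of $\Phi$ so as to minimize the norm of $\Delta=\Phi-\Psi$. Suppose first that $\|\Delta\|_2\le1/2$. Then $\mathrm{tr}\,\Phi^\dagger\Psi$ is real, so

$$
X=i(\Phi\Psi^\dagger-\Psi\Phi^\dagger)
$$

is traceless, Hermitian, and of rank at most four. The relations $\Phi^\dagger\Phi=\Psi^\dagger\Psi=1$ give

$$
-iX\Psi=(1+\Psi\Psi^\dagger)\Delta+\Psi\Delta^\dagger\Delta .
$$

Hence $\|X\|_2\ge\|\Delta\|_2-\|\Delta\|_2^2\ge\|\Delta\|_2/2$.

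Take $W$ and $c$ from Lemma 2, and set $\Psi'=W^\dagger U(\lambda c)W\Psi$. By Eq. (8), this step has $\tau\le C$. By Lemma 1,

$$
\|\Psi'-\Phi\|_2^2\le\|\Delta\|_2^2-\lambda\,\mathrm{tr}\left[XW^\dagger A(c)W\right]+C\lambda^2 .
$$

With $\lambda$ a small constant multiple of $\|\Delta\|_2$, the right-hand side is at most $(1-\kappa)\|\Delta\|_2^2$. A bounded number of steps thus reduces the distance from $1/2$ to $1/10$.

In general, $\Phi=e^{-iK}\Psi$ for some Hermitian $K$ with $\|K\|\le\pi$. The path $e^{-isK}\Psi$, $0\le s\le1$, can be divided into 18 arcs of length less than $1/4$. We apply the preceding argument to their end points in turn. ∎

### D. Any number of states

We need an elementary inequality. For Hermitian $X$ and $B$, there is a Hermitian $X'$ with

$$
e^{-iX}e^{iB}=e^{-iX'},\qquad\|X'\|_2\le\|X-B\|_2 . \tag{10}
$$

Indeed, by Duhamel's formula, the curve $e^{-i[B+s(X-B)]}e^{iB}$ joins the identity to $e^{-iX}e^{iB}$ with Hilbert-Schmidt length at most $\|X-B\|_2$. The shortest curves from the identity in the unitary group are arcs of one-parameter subgroups, which proves Eq. (10).

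*Proof of Theorem 2.* Let $\rho(\Psi)$ be the minimum of $\|X\|_2$ over Hermitian $X$ such that $e^{-iX}\Psi$ equals $\Phi$ up to a phase. Using a unitary that acts only on the span of $\Psi$ and $\Phi$, we see that $\rho^2\le2\pi^2r$. Also, $\min_\alpha\|\Psi-e^{i\alpha}\Phi\|_2\le\rho$.

Let $X\ne0$ be a minimizer. Its eigenvalues lie in $[-\pi,\pi]$. Suppose that $Z$ is Hermitian and that $e^{isZ}$ changes $\Psi$ only by a common phase. Then Eq. (10) and minimality give $\|X\|_2\le\|X-sZ\|_2$ for all real $s$, so $\mathrm{tr}\,XZ=0$.

Taking $Z=1$ shows that $X$ is traceless. Taking $Z$ supported on the orthogonal complement of $\Psi$ shows that the corresponding block of $X$ vanishes. Hence $X$ has rank at most $2r$, and

$$
\|X\|^2\ge\rho^2/2r . \tag{11}
$$

Let $v_\pm$ be eigenvectors of $X$ for its largest and smallest eigenvalues. These eigenvalues differ by at least $\|X\|$. Let $k=\lfloor N/2\rfloor$ and $A_0=|k+1\rangle\langle k|+|k\rangle\langle k+1|$, and let $u_\pm$ be the eigenvectors of $A_0$ with eigenvalues $\pm1$. Lemma 3 provides a $W$ that takes $v_\pm$ to within $1/10$ of $u_\pm$, up to a phase. Therefore

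$$
\mathrm{tr}\left[XW^\dagger A_0W\right]\ge\|X\|-\tfrac4{10}\|X\|\ge\tfrac12\|X\| .
$$

Apply the single central tone with a small amplitude $\lambda$, conjugated by $W$. This step has $\tau\le C$. By the trace-norm part of Lemma 1 and the power series of the logarithm, it equals $e^{-iB}$ with

$$
\|B-\lambda W^\dagger A_0W\|_1\le C\lambda^2 .
$$

Equation (10) and $\|X\|\le\pi$ now give

$$
\rho(e^{-iB}\Psi)^2\le\|X-B\|_2^2\le\rho^2-\lambda\|X\|+C\lambda^2 .
$$

We choose $\lambda$ to be a small constant multiple of $\|X\|$. By Eq. (11), the step multiplies $\rho^2$ by at most $1-\kappa/r$. After $Cr\log(2/\epsilon)$ steps we have $\rho^2\le r\epsilon^2/4$. By the definition of $\tau$, an actual control of duration at most $Cr\log(2/\epsilon)$ approximates the product of these steps closely enough to give $\mathcal E\le\epsilon$. ∎

### E. Exact transfer of one state

**Corollary.** *Any state $\psi$ can be taken exactly to any state $\psi'$, up to a phase, with $|\Lambda|T\le C\log d$.*

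*Proof.* Let $\chi=d^{-1/2}\sum_n|n\rangle$, and consider the map

$$
(c,\vartheta,\alpha)\mapsto e^{-i\alpha}e^{-i\vartheta\hat n}U(c)\chi .
$$

Apart from the phase $\alpha$, this operation takes a time $3\pi$. Its differential at the origin has the components

$$
-id^{-1/2}(c_{n-1}+\bar c_n+\vartheta n+\alpha),\qquad c_{-1}=c_N=0 .
$$

The differences $\mathrm{Im}\,c_{n-1}-\mathrm{Im}\,c_n$ produce every real vector with zero sum. The sums $\mathrm{Re}\,c_{n-1}+\mathrm{Re}\,c_n$ produce every real vector with zero alternating sum. The missing direction is supplied by $\alpha$ when $N$ is even, and by $\vartheta$ when $N$ is odd. Solving these recursions gives a right inverse on the tangent space of the unit sphere, with norm bounded by a power of $d$.

The first and second derivatives of $e^{-i\vartheta\hat n}U(c)$ are also bounded by a power of $d$, by Duhamel's formula. The inverse function theorem therefore gives an absolute constant $K$ such that any two unit vectors within $d^{-K}$ of $\chi$ are joined exactly by such an operation.

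Theorem 2 provides evolutions $U_1$ and $U_2$, of duration $C\log d$, for which $U_1\psi$ and $U_2^\dagger\psi'$ lie within $d^{-K}$ of $\chi$, up to phases. We join these two vectors and then apply $U_2$. ∎

## VI. A speed limit for arbitrary controls

We now allow $\Lambda(t)$ to vary, and to change sign, as it can near a Feshbach resonance. The relevant resource is

$$
\Theta=\int_0^T|\Lambda(t)|\,dt .
$$

The functions $\omega$ and $\beta$ remain unrestricted.

**Theorem 3.** *Let $N\ge C$.*

*(a) Fix $\Psi$, and draw $\Phi$ from the unitarily invariant distribution. With probability at least $1-e^{-\kappa rN}$, every control with $\mathcal E\le1$ has $\Theta\ge\kappa r/\log^3N$.*

*(b) Let $\Psi=1$ and $\Phi=\sum_ne^{i\theta_n}|n\rangle\langle n|$, with independent uniform phases. With probability at least $1-e^{-\kappa N}$, every control with $\mathcal E\le1$ has $\Theta\ge\kappa/\log^3N$.*

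A common shift of the $\theta_n$ does not affect $\mathcal E$, so part (b) applies to the targets of Theorem 1.

The proof is a counting argument, in the spirit of Refs. [14,15]. We count the Heisenberg images of the three spin components. This removes the need for a bandwidth limit and loses only logarithmic factors.

*Proof.* Consider all controls whose integrated interaction is at most $\Theta$. In the interaction picture with respect to the terms linear in $\mathbf J$, the Hamiltonian is $\Lambda(t)J_{\mathbf u(t)}^2$. Here $J_{\mathbf u}=\mathbf u\cdot\mathbf J$, and $\mathbf u(t)$ is a unit vector. Up to a phase,

$$
U=R\,V_M\cdots V_1,\qquad M=\lceil2N\Theta\rceil ,
$$

where $R$ is a rotation and each $V_i$ is an interaction-picture evolution with $\int|\Lambda|\,dt\le1/2N$.

Let $\mathcal P_q$ be the span of the tensors of rank at most $q$. For $O\in\mathcal P_q$, the function $e^{i\vartheta J_{\mathbf u}}Oe^{-i\vartheta J_{\mathbf u}}$ is a trigonometric polynomial of degree at most $q$, with constant norm. Bernstein's inequality gives $\|[J_{\mathbf u},O]\|\le q\|O\|$. Since $[J_{\mathbf u}^2,O]=\{J_{\mathbf u},[J_{\mathbf u},O]\}$, we obtain

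$$
[J_{\mathbf u}^2,O]\in\mathcal P_{q+1},\qquad\|[J_{\mathbf u}^2,O]\|\le Nq\|O\| .
$$

For one factor $V$, expand $V^\dagger J_jV$, $j=x,y,z$, in nested commutators. The term of order $q$ belongs to $\mathcal P_{q+1}$. Its norm is at most

$$
\frac N2\,N^qq!\,\frac{(1/2N)^q}{q!}=\frac N2\,2^{-q} .
$$

Given $0<\eta<1$, truncate the series at order $L=\lceil\log_2(N/\eta)\rceil$. The error is at most $\eta/2$. The truncated operator lies in a ball of radius $N$ in a real space of dimension at most $(L+2)^2$. Such a ball is covered by $(3N/\eta)^{(L+2)^2}$ balls of radius $\eta$.

Suppose that, for each $j$, the truncations for $V$ and $V'$ fall in the same small ball. Then $Z=V'V^\dagger$ satisfies $\|[Z,J_j]\|\le3\eta$. Every rotation has an angle of at most $\pi$, so

$$
\|R'ZR'^\dagger-Z\|\le3\sqrt3\,\pi\eta<17\eta
$$

for every rotation $R'$. The average of $R'ZR'^\dagger$ is a scalar, by Schur's lemma. Since $Z$ is unitary, $V'$ is within $34\eta$ of $V$, up to a phase.

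Take $\eta=1/272M$, so that the errors of the $M$ factors add up to at most $1/8$. The rotation $R$ can be approximated within $1/8$ from a set of $CN^3$ rotations. For $\Theta\le d$, every $U$ under consideration is therefore within $1/4$, up to a phase, of a member of a fixed set $\mathcal N$ of unitaries with

$$
\log|\mathcal N|\le C(N\Theta+1)\log^3N . \tag{12}
$$

If $\mathcal E\le1$, Eq. (7) shows that some $U'\in\mathcal N$ has $|\mathrm{tr}\,\Phi^\dagger U'\Psi|\ge r/4$.

We use the concentration inequality for the Haar measure on $U(d)$ [26]. A real function with Hilbert-Schmidt Lipschitz constant $L_0$ exceeds its mean by $t$ with probability at most $\exp(-\kappa dt^2/L_0^2)$.

In case (a), the real and imaginary parts of the trace have mean zero and $L_0=\sqrt r$. A given $U'$ thus succeeds with probability at most $4e^{-\kappa dr}$. In case (b), the trace is $\sum_ne^{-i\theta_n}U'_{nn}$, and Hoeffding's inequality gives the bound $4e^{-\kappa d}$.

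Finally, choose $\Theta$ to be a sufficiently small constant times $r/\log^3N$ in case (a), and times $1/\log^3N$ in case (b). A union bound over $\mathcal N$, with Eq. (12), completes the proof. ∎

Theorems 2 and 3 together give Eq. (1).

## VII. The external Josephson effect

For a single species in a double well, $\gamma_{ab}\simeq0$ and $\Lambda\simeq\gamma_a+\gamma_b$. The tunneling amplitude $g(t)\ge0$ is real, and $\omega(t)$ is set by the bias between the wells.

An interval with constant complex $\beta$ is reproduced by a real tunneling amplitude placed between two rotations about $z$. Short bias pulses supply these rotations. Piecewise constant controls approximate all others, so the function $\tau$ is unchanged. The estimate (6) and Theorem 2 therefore hold for the double well, with modulated barrier and bias. Theorem 3 also holds, because it covers a larger class of controls.

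## VIII. Concluding remarks

We have analyzed the control of two coupled condensates without approximating the collisions. In the regime of Ref. [6], the state stays on the Bloch sphere and its geometric phase is set by one solid angle. Once collisions are retained, the Dicke states carry $N$ independent geometric phases, and every state is accessible. Both tasks take a time of order $1/|\Lambda|$ at fixed error, however large $N$ is. A general unitary takes a time of order $N/|\Lambda|$.

Our upper and lower bounds still differ by a factor of order $\log^3N$, and we do not know which is closer to the truth. We have not evaluated the constants, and we do not claim that the dependence on $\epsilon$ is optimal.

All the results concern the lossless two-mode model. The comb has a bandwidth of about $2N|\Lambda|$, and Theorem 2 also uses fast rotations. An experiment would have to carry these out without exciting other trap modes. It would be useful to determine how the minimal times change when the Rabi frequency is bounded.

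## Appendix: Proof of Lemma 1

### A. Local strength of the comb

We write $\langle l\rangle=1+|l|$, and $|f|_q$ for the $L^q$ norm on $[0,2\pi]$. The quantity $\mu_n=1+\min(n,N-n)$ measures the distance to the ends of the ladder. It satisfies

$$
N\mu_k/4\le h_k^2\le N\mu_k,\qquad\mu_n\le\mu_k+|n-k| . \tag{A1}
$$

Define

$$
s_n^2=\sum_k|c_k|^2\left[\langle n-k\rangle^{-4/3}+\mu_k^{-1}\langle n-k\rangle^{-1/3}\right].
$$

Hölder's inequality, with exponents $6/5$ and $6$ in the second term, gives $s_n\le C|c|_\infty$. For the single central tone, $\mu_k\ge d/2$, so $\sum_ns_n^2\le C|c_k|^2$.

We shall prove that $E|n\rangle=u_n+z_n$, with

$$
\|\langle\hat n-n\rangle u_n\|\le Cs_n^2,\qquad\|z_n\|\le Cs_n^2\,2^{-\mu_n}. \tag{A2}
$$

This implies the lemma. The trace norm is at most the sum of the norms of the columns, which gives the second claim. The matrix with columns $z_n$ has Hilbert-Schmidt norm at most $C|c|_\infty^2$. For the matrix with columns $u_n$, and unit vectors $x$ and $y$, the Cauchy-Schwarz inequality gives

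$$
\Big|\sum_nx_n\langle y|u_n\rangle\Big|\le C|c|_\infty^2\Big(\sum_{n,m}\frac{|y_m|^2}{\langle m-n\rangle^2}\Big)^{1/2}\le C|c|_\infty^2 .
$$

From now on $n$ is fixed. We put $s=s_n$, $p=\hat n-n$ and $\eta=\sqrt{N\mu_n}\ge\sqrt N$. By hypothesis, $s$ is smaller than a suitable absolute constant.

### B. The drive seen from level $n$

We have $\hat n(\hat n-1)=p(p-1)+2np+n(n-1)$. The last two terms are removed by a change of frame that is trivial at $t=2\pi$. The Hamiltonian becomes

$$
p(p-1)+fJ_++\bar fJ_-,\qquad f(t)=\beta(t)e^{2int}=\sum_lf_le^{ilt}.
$$

Tone $k$ contributes $c_k/2\pi h_k$ to the coefficient with $l=2(n-k)$, and $-c_k/4\pi h_k$ to each of its two neighbors. Equation (A1) therefore implies

$$
\sum_l\frac{|f_l|^2}{\langle l\rangle^{4/3}}\le\frac{Cs^2}{\eta^2},\qquad\sum_l\frac{|f_l|^2}{\langle l\rangle^{1/3}}\le\frac{Cs^2}N . \tag{A3}
$$

The integral of the drive is

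$$
F(t)=\int_0^tf\,dt'=f_0t+\sum_{l\ne0}\frac{f_l}{il}e^{ilt}-F_*,\qquad F_*=\sum_{l\ne0}\frac{f_l}{il}.
$$

The envelope in Eq. (4) produces a cancellation in $F_*$. The tone $k=n$ contributes zero. Any other tone, with $l=2(n-k)$, enters through

$$
\frac2l-\frac1{l+1}-\frac1{l-1}=-\frac2{l(l^2-1)} .
$$

Thus $|F_*|\le C\sum_k|c_k|h_k^{-1}\langle n-k\rangle^{-3}\le Cs/\eta$. Also $|f_0|\le Cs/\eta$, by Eq. (A3).

The Hausdorff-Young and Hölder inequalities bound the $L^4$ norm of the oscillating part of $F$ by

$$
C\Big(\sum_{l\ne0}|f_l/l|^{4/3}\Big)^{3/4}\le C\Big(\sum_l|f_l|^2\langle l\rangle^{-4/3}\Big)^{1/2}.
$$

We conclude that

$$
|F|_4+|F(2\pi)|\le\frac{Cs}\eta,\qquad|f|_2\le Cs,\qquad\Big|\int_0^{2\pi}f\bar F\,dt\Big|\le\frac{Cs^2}N . \tag{A4}
$$

The second bound follows from Eq. (A3), because $f_l=0$ for $|l|>2N+1$. In the third, the oscillating part of $F$ contributes at most $2\pi\sum_{l\ne0}|f_l|^2/|l|\le Cs^2/N$. The terms $F_*$ and $f_0t$ contribute at most $Cs^2/\eta^2$, the latter after an integration by parts.

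### C. Removing the drive

Let the rotation $R(t)$ solve $i\dot R=(fJ_++\bar fJ_-)R$ with $R(0)=1$. In the spin-1/2 representation,

$$
R=\begin{pmatrix}\xi&\zeta\\-\bar\zeta&\bar\xi\end{pmatrix},\qquad\dot\xi=if\bar\zeta,\qquad\dot\zeta=-if\bar\xi .
$$

An integration by parts gives

$$
\zeta(t)=-iF(t)\bar\xi(t)+\int_0^tF\bar f\zeta\,dt' .
$$

The integral is at most $|F|_4|f|_2|\zeta|_4\le Cs^2|\zeta|_4/\eta$. For small $s$ this implies $|\zeta|_4\le Cs/\eta$, and then $|\xi-1|\le|f|_2|\zeta|_2\le Cs^2/\eta$. Substituting back, we obtain

$$
|\zeta+iF|_4+|\bar\xi\zeta+iF|_4+|\zeta(2\pi)+iF(2\pi)|\le Cs^3/\eta^2 . \tag{A5}
$$

Equations (A4) and (A5) also give

$$
\xi(2\pi)-1=-\int_0^{2\pi}f\bar F\,dt+O(s^4/\eta^2)=O(s^2/N).
$$

Taking the logarithm of the $2\times2$ matrix, we find $R(2\pi)=e^{-iG}$, with

$$
G=F(2\pi)J_++\bar F(2\pi)J_-+G' .
$$

Here $G'$ is linear in $\mathbf J$ with coefficients $O(s^2/N)$. On the $N$-atom space, therefore, $\|G'\|\le Cs^2$.

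In the frame of $R(t)$, the operator $p$ becomes $p+Y$, where

$$
Y=\bar\xi\zeta J_++\xi\bar\zeta J_--2|\zeta|^2J_z .
$$

The Hamiltonian becomes $p(p-1)+V$, with $V=pY+Yp-Y+Y^2$. Since $e^{-2\pi ip(p-1)}=1$, the operator $U(c)$ is exactly the time-ordered exponential on $[0,2\pi+1]$ of the Hermitian generator

$$
\mathcal V(t)=\begin{cases}e^{ip(p-1)t}\,V(t)\,e^{-ip(p-1)t},&0\le t\le2\pi,\\ G,&2\pi<t\le2\pi+1.\end{cases}
$$

### D. The Dyson series

Let $Q=\mu_n+1$ and $x(t)=\eta|\zeta(t)|$, so that $|x|_4\le Cs$. On the levels with $|p|\le2Q$, Eq. (A1) bounds the matrix elements of $J_\pm$ by $C\eta$. Also $\|J_z\|\le\eta^2/2$. On these levels, $Y$ is thus bounded by $C(x+x^2)$, and it changes $p$ by at most one.

It follows that, if $1\le q\le Q$ and $y$ is supported on $|p|\le2(q-1)$, then $\mathcal V(t)y$ is supported on $|p|\le2q$ and

$$
\|\mathcal V(t)y\|\le q\,v(t)\|y\| .
$$

Here $v=C(x+x^4)$ on $[0,2\pi]$ and $v=Cs$ on the last interval, so $\int v\,dt\le Cs$.

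For $q\le Q$, the Dyson term $y_q$ of order $q$, applied to $|n\rangle$, is therefore supported on $|p|\le2q$ and satisfies

$$
\|y_q\|\le q!\,\frac{(\int v\,dt)^q}{q!}\le(Cs)^q .
$$

We stop the series after order $Q-1$. The remainder $z_n$ is the time-ordered integral of order $Q$, with an exact propagator inserted on the left. That propagator is unitary, so

$$
\|z_n\|\le(Cs)^Q\le Cs^2\,2^{-\mu_n}.
$$

For small $s$ we also have $\sum_{q=2}^{Q-1}\|\langle p\rangle y_q\|\le\sum_{q\ge2}(2q+1)(Cs)^q\le Cs^2$.

It remains to examine $y_1$. In this term, replace $\bar\xi\zeta$ by $-iF$, and drop $Y^2$, $|\zeta|^2J_z$ and $G'$. By Eq. (A5) and $|x|_4\le Cs$, the change has norm at most $Cs^2$, and it is supported on $|p|\le2$.

What remains of $y_1$ is real-linear in $c$. All the other contributions to $U(c)|n\rangle-|n\rangle$ are $O(s^2)$. This remaining part is therefore the first-order term of $U(c)|n\rangle$, which was found in Sec. III to be $-iA(c)|n\rangle$. Collecting the change in $y_1$ and the terms $y_2,\dots,y_{Q-1}$ into $u_n$ proves Eq. (A2). ∎
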